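# Universal deformation rings over tame algebras and Brauer graph algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bleher and Vélez-Marulanda proved that a module with stable endomorphism ring $k$ over a Frobenius algebra has a universal deformation ring, and they computed these rings for one tame algebra. We determine exactly which rings occur over all tame algebras. We also give a closed formula for the ring of every such module over every non-local Brauer graph algebra.

## 1. Introduction

Let $\Lambda$ be a finite dimensional algebra over a field $k$. Modules are finite dimensional left modules, and $R(\Lambda,V)$ is the versal deformation ring of $V$ as in [BV]. We call $V$ a *stable brick* if $\underline{\mathrm{End}}_\Lambda(V)\cong k$. "Tame" includes "representation-finite", and $t^\infty$ means $0$.

### 1.1. Known results

Stable bricks over self-injective algebras have universal deformation rings [BV, Theorem 2.6]. This was extended to Gorenstein-projective stable bricks in [BGV]; see [PV] for recent invariance results.

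The main computation of [BV], Theorem 1.2, treats one Brauer graph algebra $\Lambda_0$, over which the rings are $k$, $k[[t]]/(t^2)$ and $k[[t]]$. Later computations treat the following families:

* self-injective Nakayama algebras and Brauer tree algebras [BW];
* algebras of dihedral type of polynomial growth [BT];
* generalized Brauer tree algebras of polynomial growth [MSW];
* certain string modules over two further families [Ve, CGRV];
* periodic string modules over generalized Brauer tree algebras, and certain non-periodic components for stars [CRV1];
* band modules over Brauer graph algebras, where the ring is $k[[t]]$ [CRV2].

The general classification is described as a central problem in [CRV1]. I know of no earlier result covering all tame algebras, or all string stable bricks even over generalized Brauer tree algebras.

### 1.2. Results for general algebras

Call $V\ne0$ a *relative brick* if there is a class $\mathcal T$ of modules, closed under finite direct sums and summands, such that

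* $\mathrm{Ext}^1_\Lambda(T,V)=0=\mathrm{Ext}^1_\Lambda(V,T)$ for all $T\in\mathcal T$;
* every endomorphism of $V$ is a scalar plus a map factoring through a module in $\mathcal T$.

Modules with $\mathrm{End}_\Lambda(V)=k$ are examples, with $\mathcal T=0$. So are stable bricks over self-injective algebras and Gorenstein-projective stable bricks, with $\mathcal T$ the projectives. Write $[M,N]$ for $\mathrm{Hom}_\Lambda(M,N)$ modulo the maps factoring through $\mathcal T$.

In §2 we recall the noncommutative hull $A$ of $V$, whose abelianization is $R(\Lambda,V)$. It comes with an exact functor $F:\operatorname{nil}A\to\operatorname{mod}\Lambda$ on finite dimensional nilpotent modules.

**Theorem 1.** *Let $V$ be a relative brick and let $X,Y\in\operatorname{nil}A$.*

(a) *The ring $R(\Lambda,V)$ is universal.*

(b) *The map $\mathrm{Hom}_A(X,Y)\to[FX,FY]$ is surjective, and $\mathrm{Ext}^1_A(X,Y)\to\mathrm{Ext}^1_\Lambda(FX,FY)$ is injective.*

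(c) *If $X$ is indecomposable, then $FX$ has at most one indecomposable summand outside $\mathcal T$, counted with multiplicity.*

(d) *If $FX\cong FY$, then $X\cong Y$.*

This is the tool for our two main theorems, in which $k$ is algebraically closed of any characteristic.

**Theorem 2.** *For a complete local commutative Noetherian $k$-algebra $R$ with residue field $k$, the following are equivalent.*

(a) *$R\cong R(\Lambda,V)$ for a relative brick $V$ over a tame algebra $\Lambda$.*

(b) *$R\cong R(\Lambda,V)$ for a stable brick $V$ over a tame Frobenius algebra $\Lambda$.*

(c) *$R$ is isomorphic to one of*
$$\begin{array}{ll}
k[[t]]/(t^n), & 1\le n\le\infty,\\
k[[x,y]]/(xy,x^a,y^b), & 2\le a\le b\le\infty,\\
k[[x,y]]/(xy,x^a-y^b), & 2\le a\le b<\infty,\\
k[[x,y]]/(x^2,y^2).
\end{array}$$

### 1.3. The formula for Brauer graph algebras

A *Brauer graph* $\Gamma$ is a finite connected graph with a cyclic order on the half-edges at each vertex $v$ and multiplicities $m(v)\ge1$. Loops and multiple edges are allowed.

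The vertices of its quiver $Q$ are the edges of $\Gamma$. There is one arrow $\alpha:s(\alpha)\to t(\alpha)$ for each *corner*, that is, for each half-edge together with its successor. A vertex of valency one contributes a loop even if its multiplicity is one. So exactly two arrows start, and exactly two end, at each vertex of $Q$.

Let $\sigma\alpha$ be the corner following $\alpha$ around the same vertex of $\Gamma$. Let $f\alpha$ be the other arrow starting at $t(\alpha)$. The orbits of the permutation $f$ are the *faces*, and their sizes are the *perimeters*. For a corner $\alpha$ at $v$, let $C_\alpha$ be the path $\cdots(\sigma^2\alpha)(\sigma\alpha)\alpha$ of length $m(v)\operatorname{val}(v)$. The Brauer graph algebra is
$$\Lambda=kQ\big/\big((f\alpha)\alpha,\ \ C_\alpha-C_\beta\ \text{ for } s(\alpha)=s(\beta)\big).$$

Let $G$ be the quotient of $\pi_1(Q)$ obtained by killing the cycles $C_\alpha$. This is the orbifold fundamental group of $\Gamma$. It is the free product of the free group $\pi_1(\Gamma)$ and the groups $\mathbb Z/m(v)$, so the order of an element can be read from a cyclically reduced word.

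A stable brick is the sum of a projective module and a string or band module. The projective summand does not affect the deformation ring [BV, Theorem 2.6(iii)].

To the two endpoints of a string $w$ we attach arrows $\varepsilon_1,\varepsilon_2$, called its *ends*. Let $\beta$ be the arrow in $w$ adjacent to an endpoint.

* If $\beta$ points away from the endpoint, the end is the other arrow starting at $s(\beta)$.
* If $\beta$ points towards the endpoint, the end is $\sigma\beta$.

The ends of a trivial string are the two arrows starting at its vertex.

If $f\varepsilon_i=\varepsilon_j$ with $i\ne j$, then $\varepsilon_i$ leads from the $i$-th endpoint of $w$ to the $j$-th, and so completes $w$ to a closed walk. Let $n_i\le\infty$ be the order of this walk in $G$.

**Theorem 3.** *Let $\Gamma$ have at least two edges, and let $V$ be an indecomposable stable brick over $\Lambda$. If $V$ is a band module, then $R(\Lambda,V)\cong k[[t]]$. If $V$ is a string module, then $\varepsilon_1\ne\varepsilon_2$, and up to interchanging the ends exactly one row of the following table applies.*

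| Case | Ends | $R(\Lambda,V)$ |
|---|---|---|
| 0 | $f\varepsilon_1,f\varepsilon_2\notin\{\varepsilon_1,\varepsilon_2\}$ | $k$ |
| 1 | $f\varepsilon_1=\varepsilon_2,\ f\varepsilon_2\ne\varepsilon_1$ | $k[[t]]/(t^{n_1})$ |
| 2 | $f\varepsilon_1=\varepsilon_2,\ f\varepsilon_2=\varepsilon_1$ | $k[[x,y]]/(xy,x^{n_1},y^{n_2})$ |
| 3 | $f\varepsilon_1=\varepsilon_1,\ f\varepsilon_2\ne\varepsilon_2$ | $k[[t]]/(t^2)$ |
| 4 | $f\varepsilon_1=\varepsilon_1,\ f\varepsilon_2=\varepsilon_2$ | $k[[x,y]]/(x^2,y^2)$ |

*Each $n_i$ is $1$, $\infty$, or one of the multiplicities $m(v)$. In Case 2, at least one of $n_1,n_2$ is infinite.*

In particular, if all faces have perimeter at least three, every such ring is $k$, $k[[t]]$ or $k[[t]]/(t^{m(v)})$. This holds whenever $\Gamma$ has no loops or multiple edges, and hence for all generalized Brauer trees with at least two edges.

**Example.** The algebra $\Lambda_0$ of [BV] comes from the star with three edges, with central multiplicity $1$ and outer multiplicities $2$. In the notation of [BV], $f=(\alpha\,\beta\,\rho\,\delta\,\xi\,\lambda)$, and $G=\mathbb Z/2*\mathbb Z/2*\mathbb Z/2$.

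* The simple module $S_0$ has ends $\alpha,\beta$. Its closed walk $\alpha$ has order $2$, so its ring is $k[[t]]/(t^2)$.
* The string $\lambda\xi^{-1}$ has ends $\beta,\xi$, so its ring is $k$.
* The string $\lambda\xi^{-1}\delta\rho^{-1}$ has ends $\beta,\rho$. Its closed walk has infinite order, so its ring is $k[[t]]$.

These agree with [BV].

The band case of Theorem 3 is due to [CRV2] and is included for completeness. Unlike [BV] for $\Lambda_0$, we do not enumerate the stable bricks; the formula needs no enumeration. Graphs with one edge give local algebras, which are covered by Theorem 2 but not by Theorem 3.

## 2. Relative bricks

### 2.1. The noncommutative hull

Noncommutative hulls and their relation to iterated extensions are due to Laudal [La]; see also [Er]. For bricks, the description of the extension closure by nilpotent modules is known; see [To, §6] for sheaves. We give a short construction with the properties we need.

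Let $\mathcal E=\mathrm{End}_k(V)$ and let $\rho_0:\Lambda\to\mathcal E$ be the action. Write
$$\mathrm{Hom}_k(\Lambda,\mathcal E)=B\oplus S,$$
where $B$ consists of the inner derivations $[e,\rho_0(-)]$ and $S$ is any complement.

A *test algebra* is a finite dimensional algebra $L=k\oplus N$ with $N$ a nilpotent ideal. It need not be commutative. A *lift* over $L$ is an algebra homomorphism $\rho:\Lambda\to\mathcal E\otimes L$ reducing to $\rho_0$. It is *normal* if $\rho-\rho_0\in S\otimes N$. For commutative $L$, the deformations of [BV] are the lifts modulo conjugation by $1+\mathcal E\otimes N$.

The condition that an element of $\rho_0+S\otimes N$ be an algebra homomorphism is a system of noncommutative polynomial equations without constant terms. Let $(A,\mathfrak m)$ be the quotient of the completed tensor algebra on $S^*$ by the closed ideal they generate. Then normal lifts over $L$ correspond bijectively to continuous homomorphisms $A\to L$.

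The tautological lift makes $U=V\otimes A$ a $\Lambda$-$A$-bimodule. Let $\operatorname{nil}A$ be the category of finite dimensional $A$-modules killed by a power of $\mathfrak m$, and compute $\mathrm{Ext}^1_A$ in this category. Put
$$FX=U\otimes_AX.$$
This functor is exact, $Fk=V$, and $\dim FX=\dim V\cdot\dim X$.

**Lemma 2.1.** *A lift that is normal modulo an ideal $I\subseteq N$ is conjugate under $1+\mathcal E\otimes I$ to a normal lift.*

*Proof.* The $B$-component of $\rho-\rho_0$ lies in $B\otimes I$. Conjugation by $1+e$, with $e\in\mathcal E\otimes I$, changes $\rho$ by $[e,\rho_0]$ modulo $NI+IN$. So we can make $\rho$ normal modulo $NI+IN$. Repeat, using that $N$ is nilpotent. ∎

**Proposition 2.2.**

(a) *$F$ induces a bijection $\mathrm{Ext}^1_A(k,k)\to\mathrm{Ext}^1_\Lambda(V,V)$.*

(b) *The completed abelianization $A^{\rm ab}$ is $R(\Lambda,V)$.*

(c) *A $\Lambda$-module filtered by copies of $V$ is isomorphic to some $FX$, in such a way that the filtration comes from a composition series of $X$.*

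*Proof.* (a) Normal lifts over the dual numbers correspond to derivations lying in $S$. These form a complement to the inner derivations in the space of all derivations.

(b) By Lemma 2.1, the map from normal lifts to deformations is smooth on commutative test algebras. By (a), it is bijective on tangent spaces. So $A^{\rm ab}$ is a hull in the sense of [Sch, Definition 2.7].

(c) Split the filtration as vector spaces, identifying the module with $V\otimes k^r$. The action is then a lift over $k\oplus N$, where $N$ consists of the strictly upper triangular $r\times r$ matrices. Apply Lemma 2.1 with $I=N$. The conjugation preserves the filtration, and the resulting map $A\to k\oplus N$ makes $k^r$ the required module $X$. ∎

### 2.2. Proof of Theorem 1

**(a)** We use the method of lifting endomorphisms from [BC, BV]. Let $L=k\oplus N$ be a commutative test algebra, let $L\Lambda=L\otimes\Lambda$, and let $M$ be the $L\Lambda$-module given by a lift $\rho$.

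Let $T\in\mathcal T$. Since $M$ is free over $L$, we have $\mathrm{Ext}^1_{L\Lambda}(M,T)=\mathrm{Ext}^1_\Lambda(V,T)=0$. The module $T\otimes N$ is filtered by copies of $T$, so $\mathrm{Ext}^1_{L\Lambda}(M,T\otimes N)=0$. Hence every map $V\to T$ lifts to a map $M\to T\otimes L$.

Similarly, $NM$ is filtered by copies of $V$, so $\mathrm{Ext}^1_\Lambda(T,NM)=0$. Hence every map $T\to V$ lifts to an $L\Lambda$-map $T\otimes L\to M$. Scalars lift too, so every endomorphism of $V$ lifts to $M$.

Choose lifts $\phi_i$ of a basis of $\mathrm{End}_\Lambda(V)$. We claim that they generate $\mathrm{End}_{L\Lambda}(M/IM)$ over $L$ for every ideal $I$. Indeed, suppose $I'/I$ is one-dimensional and spanned by $z$. Then the kernel of
$$\mathrm{End}_{L\Lambda}(M/IM)\to\mathrm{End}_{L\Lambda}(M/I'M)$$
is $z\otimes\mathrm{End}_\Lambda(V)$, which is spanned by the $z\phi_i$. The claim follows by induction on $\dim L/I$. In particular, every endomorphism of $M/IM$ lifts to $M$.

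We now show by induction on $\dim L$ that conjugate normal lifts $\rho$ and $\rho'=u\rho u^{-1}$ are equal. Choose a nonzero ideal $I\subseteq N$ with $NI=0$. By induction $\rho\equiv\rho'$ modulo $I$, so $u$ induces an automorphism of $M/IM$. Lift it to an automorphism $u'$ of $M$. Replacing $u$ by $uu'^{-1}$, we may assume $u=1+e$ with $e\in\mathcal E\otimes I$. Then
$$\rho'-\rho=[e,\rho_0]\in(B\cap S)\otimes L=0.$$
Thus $A^{\rm ab}$ represents the deformation functor on Artinian rings. By continuity [BV, Proposition 2.1], it is universal.

**(b)** Let $0\to M'\to M\to M''\to0$ be an exact sequence of modules filtered by $V$, and let $W$ be another such module. Every map from a module of $\mathcal T$ to $M''$ lifts to $M$. The usual long exact sequence therefore induces an exact sequence
$$[W,M']\to[W,M]\to[W,M'']\to\mathrm{Ext}^1(W,M')\to\mathrm{Ext}^1(W,M)\to\mathrm{Ext}^1(W,M'').$$
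Every map from $M'$ to a module of $\mathcal T$ extends to $M$, so there is a dual sequence in the first variable.

Compare these with the long exact sequences in $\operatorname{nil}A$, and apply the four lemma to the first four and to the last four terms. This shows that the two assertions of (b), taken together, are preserved by extensions in either variable. They hold for $X=Y=k$, by hypothesis and Proposition 2.2(a). So they hold in general.

**(c)** By (b), $[FX,FX]$ is a quotient of the local ring $\mathrm{End}_A(X)$. It therefore has no two nonzero orthogonal idempotents.

**(d)** Suppose $X$ is indecomposable and $FX\in\mathcal T$. Then $\mathrm{Ext}^1_A(X,k)=0$ by (b). So $X$ is projective in $\operatorname{nil}A$, and $X\cong A/\mathfrak m^n$ for all large $n$. Hence there is at most one such exceptional $X$.

For any other indecomposable $X$, let $X^\circ$ be the unique indecomposable summand of $FX$ outside $\mathcal T$. If $X^\circ\cong Y^\circ$, then (b) gives maps $X\to Y\to X$ whose composite becomes the identity in the nonzero ring $[FX,FX]$. The composite is not nilpotent, so it is invertible, and $X\cong Y$.

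By Krull–Schmidt, for arbitrary $X$ the module $FX$ determines the multiplicities of all non-exceptional summands of $X$. Its dimension determines the remaining multiplicity. ∎

## 3. Homology along faces

From now on $k$ is algebraically closed. In §§3–4, $\Lambda$ is the algebra of a Brauer graph $\Gamma$ with at least two edges.

### 3.1. Standard facts

The algebra $\Lambda$ is symmetric and special biserial. Special biserial algebras are tame. The non-projective indecomposable $\Lambda$-modules are the string and band modules, and band modules are fixed by $\tau=\Omega^2$ [WW, BR].

A string is a reduced walk in $Q$ made of *segments*, traversed alternately forwards and backwards. Each segment is a nontrivial proper subpath of some $C_\alpha$. Trivial walks are also strings. We use the Auslander–Reiten formula in the form
$$\underline{\mathrm{Hom}}(X,Y)\cong\underline{\mathrm{Hom}}(Y,\Omega X)^*.\tag{1}$$

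Thicken $\Gamma$ to an oriented surface with boundary, with a cone point of order $m(v)$ at each vertex $v$. The preimage of $\Gamma$ in the orbifold universal cover is a planar tree $\tilde\Gamma$. The group $G$ acts freely on its edges and corners, with quotient $\Gamma$. A vertex above $v$ has valency $m(v)\operatorname{val}(v)$, and its stabilizer is generated by the rotation through $\operatorname{val}(v)$ corners.

Give $\tilde\Gamma$ multiplicity one. Its locally bounded algebra $\tilde\Lambda$ is a Galois covering of $\Lambda$ with group $G$. The push-down functor $p$ is exact and preserves projectives, every string lifts, and (see [Ga])
$$\underline{\mathrm{Hom}}_\Lambda(pX,pY)=\bigoplus_{g\in G}\underline{\mathrm{Hom}}_{\tilde\Lambda}(X,gY).\tag{2}$$
The classification of indecomposables and formula (1) also hold for $\tilde\Lambda$, because any finite computation takes place over the Brauer tree algebra of a large finite subtree.

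In $\tilde\Gamma$, a segment turns around a vertex from one edge to a different edge. The next segment turns around the other endpoint of that edge. So there are no bands, and:

> **(S)** A nontrivial string of $\tilde\Lambda$ joins two different edges $i,j$ of $\tilde\Gamma$. It has exactly one segment for each interior vertex of the geodesic with first edge $i$ and last edge $j$.

In particular, the two ends of any string of $\tilde\Lambda$ are different arrows.

### 3.2. The face complex

The following applies to both $\Lambda$ and $\tilde\Lambda$. For a module $M$, let
$$M^\bullet=\bigoplus_\alpha M_{s(\alpha)},$$
graded by the arrows. Give it the differential $d$ that maps degree $\alpha$ to degree $f\alpha$ by the action of $\alpha$. Then $d^2=0$. Write $H(M)=\bigoplus_\alpha H_\alpha(M)$ for the homology.

An exact sequence $0\to Y\to E\to X\to0$ gives a long exact sequence with connecting maps $H_\alpha(X)\to H_{f\alpha}(Y)$. The construction is compatible with push-down.

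Green's walk [Gr] is the projective resolution
$$\cdots\to P_{t(f^2\gamma)}\xrightarrow{\cdot f^2\gamma}P_{t(f\gamma)}\xrightarrow{\cdot f\gamma}P_{t(\gamma)}\to\Lambda\gamma\to0.$$
It gives
$$\mathrm{Ext}^1(\Lambda\gamma,M)=H_{f^2\gamma}(M).\tag{3}$$
So $H$ vanishes on projective modules, which are injective, and on maps factoring through them.

A standard basis vector $b$ of a string module lies at some vertex of $Q$. Give $b$ two *slots*, labelled by the two arrows starting there. Call the slot $\alpha$ *outgoing* if $\alpha b\ne0$, *incoming* if $b$ lies in the image of $f^{-1}\alpha$, and *free* otherwise.

Each letter of the string adjacent to $b$ occupies one slot, and two such letters occupy different slots. So there are exactly two free slots, and their labels are the ends defined in §1.3. The vectors whose slot $\alpha$ is free form a basis of $H_\alpha$. In a band module all slots are occupied. Therefore
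$$\dim H(M)=\begin{cases}2&\text{for a string module,}\\0&\text{for a band module or a projective module.}\end{cases}\tag{4}$$

The next lemma is the usual total ordering of strings; compare [BR].

**Lemma 3.1.** *Let $b\in X$ and $b'\in Y$ be basis vectors of string modules, both with free slot $\alpha$. Then there is a homomorphism $X\to Y$ sending $b$ to $b'$, or a homomorphism $Y\to X$ sending $b'$ to $b$.*

*Proof.* Read the strings starting from $b$ and $b'$, and let $u$ be their longest common initial part. The next slot has the same label in both strings. By maximality of $u$, it is neither outgoing in both nor incoming in both.

After interchanging $X$ and $Y$ if necessary, this slot is outgoing or free in $X$, and incoming or free in $Y$. Then the string module of $u$ is a quotient of $X$ and a submodule of $Y$. Take the composite. ∎

**Lemma 3.2 (gluing).** *Let $X,Y$ be $\tilde\Lambda$-modules, each the sum of a string module and a projective module. Suppose that*
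$$H_\gamma(X)\ne0,\qquad H_{f\gamma}(Y)\ne0,\qquad\underline{\mathrm{Hom}}(X,Y)=0.$$
*Then some extension $0\to Y\to E\to X\to0$ has nonzero connecting map $H_\gamma(X)\to H_{f\gamma}(Y)$.*

*Proof.* We may discard the projective summands. The sequence $0\to\Omega X\to P\to X\to0$ gives an isomorphism $H_\gamma(X)\to H_{f\gamma}(\Omega X)$, and $\Omega X$ is a string module.

By Lemma 3.1, there is a map $Y\to\Omega X$ or $\Omega X\to Y$ that is nonzero on $H_{f\gamma}$. It is therefore stably nonzero. The first direction is excluded by (1). Push the sequence out along the map $\Omega X\to Y$. ∎

## 4. Proof of Theorem 3

We apply Theorem 1 with $\mathcal T$ the projective modules.

Suppose first that $V$ is a band module. Then $\mathrm{Ext}^1(V,V)\cong\underline{\mathrm{Hom}}(V,\Omega^2V)^*\cong k$, so $A$ is a quotient of $k[[t]]$. Enlarging the Jordan block that defines $V$ gives infinitely many indecomposables filtered by $V$. By Proposition 2.2(c), $\operatorname{nil}A$ has infinitely many indecomposables. Thus $A=k[[t]]$.

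Now let $V$ be a string module. If $\varepsilon_1=\varepsilon_2$, then Lemma 3.1, applied to the two endpoints, gives an endomorphism of $V$ that is not scalar on $H(V)$. This is impossible for a stable brick, so $\varepsilon_1\ne\varepsilon_2$. Since $f$ is a permutation, the five cases are exhaustive.

### 4.1. Generators and relations

The face complex $U^\bullet$ consists of finitely generated free right $A$-modules. We first remove its contractible summands.

Suppose $e$ has degree $\alpha$ and $de\not\equiv0$ modulo $\mathfrak m$. Then $e$ and $de$ are independent modulo $\mathfrak m$, because $d^2=0$. Choose an $A$-linear form $\lambda$, supported in degree $f\alpha$, with $\lambda(de)=1$ and $\lambda(e)=0$. The map
$$u\mapsto e\,\lambda(du)+(de)\,\lambda(u)$$
is a graded chain retraction onto the contractible complex $eA\oplus(de)A$.

Repeating this, we write $U^\bullet$ as the sum of a contractible complex and a complex $K$ with $dK\subseteq K\mathfrak m$. Then $K/K\mathfrak m=H(V)$. So $K$ has a basis $u_1,u_2$ of degrees $\varepsilon_1,\varepsilon_2$.

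Define $x_i\in\mathfrak m$ by $du_i=u_jx_i$ if $f\varepsilon_i=\varepsilon_j$. If $f\varepsilon_i$ is not an end, then $du_i=0$ and we put $x_i=0$. We have
$$H(FX)=H(K\otimes_AX),\tag{5}$$
naturally in $X$ and compatibly with connecting maps. In particular:

> **(C)** For an extension $0\to k\to Y\to k\to0$, the connecting map of $0\to V\to FY\to V\to0$ is nonzero on $H_{\varepsilon_i}(V)$ if and only if $x_iY\ne0$.

**Lemma 4.1.** *The elements $x_1,x_2$ generate $A$ topologically.*

*Proof.* Otherwise they do not span $\mathfrak m/\mathfrak m^2$. Then both annihilate some indecomposable two-dimensional $A$-module $Y$. By (5), $\dim H(FY)=4$. But $FY$ has at most one non-projective indecomposable summand by Theorem 1(c). This contradicts (4). ∎

Together with $d^2=0$, the lemma shows that $A$ is a quotient of the following algebra in Cases 0–4, respectively:
$$k,\qquad k[[x_1]],\qquad k[[x_1,x_2]]/(x_1x_2),\qquad k[x_1]/(x_1^2),\qquad k\langle\langle x_1,x_2\rangle\rangle/(x_1^2,x_2^2).\tag{6}$$
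In Case 2 we have used both $x_1x_2=0$ and $x_2x_1=0$. This settles Case 0.

### 4.2. Constructing uniserial $A$-modules

Lift $V$ to a string module $\tilde V$, with ends $e_1,e_2$ above $\varepsilon_1,\varepsilon_2$. Since $V$ is a stable brick, (2) gives
$$\underline{\mathrm{Hom}}(g\tilde V,h\tilde V)=0\qquad\text{for }g\ne h.\tag{7}$$

**Lemma 4.2.** *Let $V_1,\dots,V_r$ be translates of $\tilde V$ by distinct elements of $G$. Suppose their ends are labelled $a_j,b_j$ so that*
$$a_{j+1}=fb_j\quad(1\le j<r),\qquad b_j\ne fa_1\quad(2\le j\le r).$$
*Then there is a uniserial $A$-module $X$ of length $r$ with $FX\cong pE$, where $E$ is the sum of a projective module and a string module with ends $a_1,b_r$. Moreover, $x_iX\ne0$ if some $b_j$ with $j<r$ lies above $\varepsilon_i$.*

*Proof.* We construct modules $E_j$ filtered by $V_1,\dots,V_j$, with $V_j$ a submodule, such that

* $H(E_j)$ is two-dimensional, with degrees $a_1,b_j$;
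* $H_{b_j}(V_j)\to H_{b_j}(E_j)$ is injective.

By (4) and (S), such a module $E_j$ is the sum of a string module and a projective module, and $a_1\ne b_j$. So the injection is bijective.

Start with $E_1=V_1$. Given $E_j$, formula (7) and half-exactness of stable Hom give $\underline{\mathrm{Hom}}(E_j,V_{j+1})=0$. Lemma 3.2 provides an extension
$$0\to V_{j+1}\to E_{j+1}\to E_j\to0$$
whose connecting map $H_{b_j}(E_j)\to H_{a_{j+1}}(V_{j+1})$ is bijective. The connecting map on $H_{a_1}(E_j)$ is zero, because $fa_1$ is neither $a_{j+1}=fb_j$ nor $b_{j+1}$. The long exact sequence shows that $E_{j+1}$ has both required properties.

Put $E=E_r$. By Proposition 2.2(c), $pE\cong FX$, and the filtration comes from a composition series $X=X^0\supset\dots\supset X^r=0$.

By construction, the subquotient of $E$ with factors $V_j,V_{j+1}$ has nonzero connecting map on $H_{b_j}(V_j)$. So by (C), $x_i$ acts nontrivially on $X^{j-1}/X^{j+1}$ when $b_j$ lies above $\varepsilon_i$. Thus $\mathfrak mX^{j-1}+X^{j+1}=X^j$ for $1\le j<r$. Descending induction gives $\mathfrak mX^{j-1}=X^j$, so $X$ is uniserial. ∎

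To verify the hypotheses of this lemma we use some homomorphisms $G\to\mathbb Z$. Orient the edge $s(\varepsilon_i)$ of $\Gamma$ and lift the orientation to $\tilde\Gamma$. Let $\chi_i(g)$ be the signed number of edges above $s(\varepsilon_i)$ on a path from a vertex $\tilde v$ to $g\tilde v$. This is independent of the path and of $\tilde v$, and it is additive in $g$. To compute it, note that the vertices of the corners $\gamma$ and $f\gamma$ are the two endpoints of the edge $t(\gamma)$.

In Cases 2 and 4 we have $s(\varepsilon_1)\ne s(\varepsilon_2)$. Otherwise both arrows starting at this vertex of $Q$ would be loops, and $\Gamma$ would have only one edge.

### 4.3. Cases 1 and 2

Define $g\in G$ by $ge_2=fe_1$. This is the deck transformation of the closed walk formed by $w$ and $\varepsilon_1$, so it has order $n_1$.

In Case 2, also define $h$ by $he_1=fe_2$; it has order $n_2$. Then $ghe_1=f^2e_1$. The corresponding path in $\tilde\Gamma$ has one edge above $s(\varepsilon_2)$ and one above $s(\varepsilon_1)$. Hence
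$$\chi_1(gh)=\pm1.$$
It follows that $g$ and $h$ do not both have finite order, and that $h\ne g^j$ for all $j\ge1$.

**Lower bound.** Let $r\le n_1$ be finite, and put
$$V_j=g^{j-1}\tilde V,\qquad a_j=g^{j-1}e_2,\qquad b_j=g^{j-1}e_1\qquad(1\le j\le r).$$
Then $a_{j+1}=fb_j$. For $j\ge2$ we have $b_j\ne fa_1$: in Case 1 because $\varepsilon_1\ne f\varepsilon_2$, and in Case 2 because $h\ne g^{j-1}$. Lemma 4.2 gives a uniserial module $X$ of length $r$.

Suppose $r\ge2$. Since $\mathfrak m^{r-1}=(x_1^{r-1},x_2^{r-1})$ does not kill $X$, one of $x_1,x_2$ has rank $r-1$ on $X$. By (5),
$$2=\dim H(FX)=2r-2(\operatorname{rank}x_1+\operatorname{rank}x_2),$$
so the other acts as zero. Lemma 4.2 also gives $x_1X\ne0$. Therefore
$$X\cong A/(x_1^r,x_2),\qquad x_1^{r-1}\ne0.\tag{8}$$
This holds trivially for $r=1$ as well. In Case 2, symmetry gives $x_2^{r-1}\ne0$ for every finite $r\le n_2$.

**Upper bound.** Suppose $n_1$ is finite, and take $r=n_1$. Put $\gamma=b_r$. Then $f\gamma=g^re_2=a_1$, so the string summand of $E$ has ends $\gamma$ and $f\gamma$. It joins the edges $s(\gamma)$ and $t(\gamma)$.

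If these edges coincide, the string is trivial by (S). Otherwise it is a single segment around their common vertex. Since the slot $\gamma$ is free, this segment is the path from $t(\gamma)$ to $s(\gamma)$. In both cases the string module is $\tilde\Lambda\gamma$.

Thus $FX$ is the sum of $\Lambda\varepsilon_1$ and a projective module. Put $J=(x_1^{n_1},x_2)$. Theorem 1(b) and (3) give
$$\dim J/\mathfrak mJ=\dim\mathrm{Ext}^1_A(X,k)\le\dim H_{f\varepsilon_2}(V)=\begin{cases}0&\text{in Case 1,}\\1&\text{in Case 2.}\end{cases}\tag{9}$$

**Conclusion.** In Case 1, statements (6), (8) and (9) give $A=k[[x_1]]/(x_1^{n_1})$.

In Case 2 we may assume by symmetry that $n_2=\infty$. Then $x_2$ is not nilpotent. Write an element of the kernel of $k[[x_1,x_2]]/(x_1x_2)\to A$ as $\phi(x_1)+\psi(x_2)$, without constant terms. Multiplying by $x_2$ shows that $\psi=0$. So
$$A=k[[x_1,x_2]]/(x_1x_2,x_1^n)$$
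for some $n\le\infty$, and $n\ge n_1$ by (8). If $n>n_1$, then $J=(x_1^{n_1})\oplus(x_2)$ is a direct sum of two nonzero ideals, contrary to (9). Hence $n=n_1$.

### 4.4. Cases 3 and 4

Now define $g$ by $ge_1=fe_1$. Then $\chi_1(g)=\pm1$, so $g\ne1$.

In Case 3, apply Lemma 4.2 to $\tilde V$ and $g\tilde V$, with $(a_1,b_1)=(e_2,e_1)$ and $(a_2,b_2)=(ge_1,ge_2)$. Here $b_2\ne fa_1$ because $f\varepsilon_2\ne\varepsilon_2$. So $x_1\ne0$, and $A=k[x_1]/(x_1^2)$.

In Case 4, also define $h$ by $he_2=fe_2$. The homomorphism $(\chi_1,\chi_2)$ sends $g$ to $(\pm1,0)$ and $h$ to $(0,\pm1)$. So the elements
$$g_1=1,\quad g_2=g,\quad g_3=gh,\quad g_4=ghg,\quad\dots$$
are distinct, and none equals $h$. Put $V_j=g_j\tilde V$ and
$$(a_j,b_j)=\begin{cases}(g_je_2,\,g_je_1)&j\text{ odd},\\(g_je_1,\,g_je_2)&j\text{ even}.\end{cases}$$
Then $a_{j+1}=fb_j$ and $b_j\ne he_2=fa_1$. By Lemma 4.2, $A$ has uniserial modules of every length, so it is infinite dimensional.

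On the other hand, every nonzero closed ideal of $D=k\langle\langle x,y\rangle\rangle/(x^2,y^2)$ has finite codimension. Indeed, the alternating words form a topological basis of $D$. Multiplying a nonzero element on both sides by suitable words gives a nonzero series $\sum c_j(xy)^jx$. This series is a unit times some word $(xy)^jx$, so the ideal contains all sufficiently long words.

By (6), $A\cong D$. Hence $R(\Lambda,V)=A^{\rm ab}\cong k[[x,y]]/(x^2,y^2)$.

### 4.5. The possible finite orders

Let $g$ be as in §4.3, and suppose $1<n_1<\infty$. Since $G$ acts on the tree without inversions, $g$ fixes a vertex $\tilde v$, lying above some $v$. Put $m=m(v)$ and $\delta=\operatorname{val}(v)$. We show that $n_1=m$.

Number the edges at $\tilde v$ by $\mathbb Z/m\delta$, so that the arrows there are $i\to i+1$. Let the branch $B_i$ consist of the edge $i$ and all edges beyond it. The element $g$ rotates the branches by $q\delta$, where $0<q<m$. Suppose $n_1\ne m$. Then $\gcd(q,m)>1$, so $2\le q\le m-2$.

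We have $t(e_1)=g\,s(e_2)$, and there are two possibilities.

1. The corner $e_1$ is not at $\tilde v$. Then $s(e_1)$ and $t(e_1)$ lie in the same branch. By (S), $\tilde V$ has a segment around $\tilde v$ of length $\ell=q\delta$ or $\ell=(m-q)\delta$.
2. The corner $e_1$ is at $\tilde v$. Then $s(e_2)=i$ and $s(e_1)=i+q\delta-1$ for some $i$. Since the slot $e_1$ is free, the whole string is the segment from $i$ to $i+q\delta-1$, of length $\ell=q\delta-1$.

In both cases $\delta\le\ell\le(m-2)\delta$, and in the first case $\ell\ge2\delta$. Renumber so that the segment is $0\to1\to\dots\to\ell$.

Let $Y$ be the translate of $\tilde V$ by the rotation through $-\delta$. The uniserial module $0\to\dots\to\ell-\delta$ is a quotient of $\tilde V$ and a submodule of $Y$. So $\mathrm{Hom}(\tilde V,Y)\ne0$.

The support of $\tilde V$ lies in $\{0,\dots,\ell\}\cup B_0\cup B_\ell$. The top of $Y$ is supported on the edge $-\delta$ and, in the first case only, possibly on edges of $B_{-\delta}\cup B_{\ell-\delta}$ not incident with $\tilde v$. By the bounds on $\ell$, these two supports are disjoint.

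Each indecomposable projective $P_i$ is the injective hull of the simple module at $i$. So there is no nonzero map from $\tilde V$ to the projective cover of $Y$. Hence $\underline{\mathrm{Hom}}(\tilde V,Y)\ne0$, contradicting (7). The same argument applies to $n_2$, and Theorem 3 is proved. ∎

## 5. Proof of Theorem 2

The implication (b)⇒(a) is clear.

### 5.1. (a)⇒(c)

We use Drozd's theorem [Dr] (see also [Ri]) that the algebras
$$k[x,y,z]/(x,y,z)^2\qquad\text{and}\qquad k[x,y]/(x^2,xy^2,y^3)\tag{10}$$
are wild. Thus, for each of them, there is a bimodule $W$, free of finite rank over the free algebra $\Sigma$ on two generators, such that $W\otimes_\Sigma-$ sends non-isomorphic finite dimensional modules to non-isomorphic modules.

**Step 1: $R=R(\Lambda,V)$ has no wild finite dimensional quotient.** Such a quotient would also be a quotient of $A$. Let $W$ be a bimodule for it as above. Then $U\otimes_AW$ is a $\Lambda$-$\Sigma$-bimodule, free of some finite rank $c$ over $\Sigma$.

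Tensoring with the $n$-dimensional $\Sigma$-modules gives an algebraic family of $cn$-dimensional $\Lambda$-modules, parametrized by the space $\mathbb A^{2n^2}$ of pairs of matrices. By Theorem 1(d), two members are isomorphic only if the pairs are conjugate.

We finish with the standard dimension count. Since $\Lambda$ is tame, its indecomposables of each dimension occur in finitely many one-parameter families. Taking direct sums, all modules of dimension $cn$ occur in finitely many families, with parameter spaces $Z_j$ of dimension at most $cn$.

The subset of $\mathbb A^{2n^2}\times Z_j$ on which the two modules are isomorphic is constructible. Each nonempty fibre over $Z_j$ is one $\mathrm{GL}_n$-orbit, so this subset has dimension at most $n^2+cn$. The projections of these finitely many subsets cover $\mathbb A^{2n^2}$. Hence $2n^2\le n^2+cn$, which fails for $n>c$.

**Step 2: the list.** This step is classical [Dr, KL], and we include the short argument. By Step 1 and (10), $R$ has embedding dimension at most two. If the embedding dimension is at most one, then $R\cong k[[t]]/(t^n)$.

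Otherwise write $R=k[[x,y]]/I$ with $I\subseteq\mathfrak n^2$, where $\mathfrak n=(x,y)$. Let $I_2$ be the image of $I$ in $\mathfrak n^2/\mathfrak n^3$. It is not contained in the span of one square, since $R$ would then map onto the second algebra in (10). Every binary quadratic form over $k$ factors, so two possibilities remain.

*Suppose $I_2$ consists of squares.* In suitable coordinates it contains $x^2$ and $y^2$ but not $xy$, so $I_2=\langle x^2,y^2\rangle$. Then $\mathfrak n^3\subseteq I+\mathfrak n^4$. Nakayama's lemma gives $\mathfrak n^3\subseteq I$, and hence $I=(x^2,y^2)$.

*Suppose $I_2$ contains a product of independent linear forms.* A power series with this initial form factors as a product of two formal coordinates. So $R$ is the quotient of $k[[x,y]]/(xy)$ by an ideal
$$J\subseteq x^2k[[x]]\oplus y^2k[[y]].$$
Let $(x^a)$ and $(y^b)$ be the two projections of $J$, with $2\le a,b\le\infty$. Then
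$$(x^{a+1},y^{b+1})\subseteq J\subseteq(x^a,y^b).$$
So either $J=(x^a,y^b)$, or $a$ and $b$ are finite and $J=(x^a-\mu y^b)$ with $\mu\ne0$. Rescaling $y$ makes $\mu=1$. This proves (c).

### 5.2. (c)⇒(b)

The rings $k$ and $k[[t]]$ occur over $\Lambda_0$ by [BV, Theorem 1.2].

If $\Lambda\ne k$ is local, its simple module is a stable brick. The lifts of this module over a commutative test algebra $L$ are the homomorphisms $\Lambda\to L$, so $R(\Lambda,k)=\Lambda^{\rm ab}$. The rings
$$k[t]/(t^n),\qquad k[x,y]/(xy,x^a-y^b),\qquad k[x,y]/(x^2,y^2)\qquad(2\le n,a,b<\infty)$$
are Frobenius and special biserial. Each of them is therefore realized over itself.

**The ring $k[x,y]/(xy,x^a,y^b)$ with $a,b$ finite.** The algebra $k[x,y]/(xy,x^a-y^b)$ has basis
$$1,\ x,\dots,x^{a-1},\ y,\dots,y^{b-1},\ z=x^a=y^b.$$
Change one entry of its multiplication table by putting $y\cdot x=z$, while keeping $x\cdot y=0$. Triple products of radical elements are unchanged, so this defines an associative local algebra $\Lambda$.

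The equations $xu=yu=0$ force $u\in kz$. So $\Lambda$ has simple socle and is Frobenius. The socle kills every non-projective indecomposable module, and $\Lambda/(z)$ is a string algebra, so $\Lambda$ is tame. Finally,
$$\Lambda^{\rm ab}=\Lambda/(z)=k[x,y]/(xy,x^a,y^b).$$

For the two remaining cases we use Brauer graphs with two vertices $v,v'$. In each, let $\varepsilon_1$ be the arrow $1\to2$ at $v$, and let $\varepsilon_2$ be the arrow $2\to1$ at $v'$. These two arrows form a face. The string modules below have distinct composition factors, so they are bricks and hence stable bricks.

**The ring $k[[x,y]]/(xy,x^a)$ with $a$ finite.** Join $v$ and $v'$ by two edges $1,2$, and put $m(v)=a$ and $m(v')=1$. The arrow $2\to1$ at $v$ is a string with ends $\varepsilon_1,\varepsilon_2$. Closing it with $\varepsilon_1$ gives the cycle around $v$, which has order $a$. Closing it with $\varepsilon_2$ gives a walk around the cycle of $\Gamma$, which has infinite order. Case 2 of Theorem 3 gives the required ring.

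**The ring $k[[x,y]]/(xy)$.** Join $v$ and $v'$ by four edges, with cyclic orders $(1,2,3,4)$ at $v$ and $(2,1,3,4)$ at $v'$, and with both multiplicities one. The string $1\to3\leftarrow2$ has ends $\varepsilon_1,\varepsilon_2$. Its two closed walks go around the cycles of $\Gamma$ formed by the edges $1,3$ and by the edges $2,3$. Both have infinite order, so Case 2 gives $k[[x,y]]/(xy)$. ∎

## References

[BC] F. M. Bleher, T. Chinburg, *Universal deformation rings and cyclic blocks*, Math. Ann. 318 (2000).

[BGV] V. Bekkert, H. Giraldo, J. A. Vélez-Marulanda, *Universal deformation rings of finitely generated Gorenstein-projective modules over finite dimensional algebras*, arXiv:1705.05230.

[BR] M. C. R. Butler, C. M. Ringel, *Auslander–Reiten sequences with few middle terms and applications to string algebras*, Comm. Algebra 15 (1987).

[BT] F. M. Bleher, S. N. Talbott, *Universal deformation rings of modules for algebras of dihedral type of polynomial growth*, Algebr. Represent. Theory 17 (2014).

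[BV] F. M. Bleher, J. A. Vélez-Marulanda, *Universal deformation rings of modules over Frobenius algebras*, J. Algebra 367 (2012), 176–202; arXiv:0911.1100.

[BW] F. M. Bleher, D. J. Wackwitz, *Universal deformation rings and self-injective Nakayama algebras*, arXiv:1702.02841.

[CGRV] Y. Calderón-Henao, H. Giraldo, R. Rueda-Robayo, J. A. Vélez-Marulanda, *Universal deformation rings of string modules over certain class of self-injective special biserial algebras*, Comm. Algebra 47 (2019), 4969–4988.

[CRV1] J. F. Caranguay-Mainguez, P. Rizzo, J. A. Vélez-Marulanda, *Universal deformation rings of a special class of modules over generalized Brauer tree algebras*, arXiv:2504.09678.

[CRV2] J. F. Caranguay-Mainguez, P. Rizzo, J. A. Vélez-Marulanda, *On universal deformation rings and stable homogeneous tubes*, arXiv:2507.03693.

[Dr] Yu. A. Drozd, *Representations of commutative algebras*, Funct. Anal. Appl. 6 (1972).

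[Er] E. Eriksen, *Iterated extensions in module categories*, arXiv:math/0406034.

[Ga] P. Gabriel, *The universal cover of a representation-finite algebra*, Lecture Notes in Math. 903 (1981).

[Gr] J. A. Green, *Walking around the Brauer tree*, J. Austral. Math. Soc. 17 (1974).

[KL] L. Klingler, L. S. Levy, *Representation type of commutative Noetherian rings I: Local wildness*, Pacific J. Math. 200 (2001), 345–386.

[La] O. A. Laudal, *Noncommutative deformations of modules*, Homology Homotopy Appl. 4 (2002).

[MSW] D. Meyer, R. Soto, D. Wackwitz, *Universal deformation rings of modules for generalized Brauer tree algebras of polynomial growth*, arXiv:2004.11811.

[PV] S. Pan, J. A. Vélez-Marulanda, *On universal deformation rings and stable equivalences of Gorenstein-projective modules*, arXiv:2606.06648.

[Ri] C. M. Ringel, *The representation type of local algebras*, Lecture Notes in Math. 488 (1975).

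[Sch] M. Schlessinger, *Functors of Artin rings*, Trans. Amer. Math. Soc. 130 (1968), 208–222.

[To] Y. Toda, *Moduli stacks of semistable sheaves and representations of Ext-quivers*, arXiv:1710.01841.

[Ve] J. A. Vélez-Marulanda, *Universal deformation rings of string modules over a certain symmetric special biserial algebra*, Beitr. Algebra Geom. 56 (2015), 129–146.

[WW] B. Wald, J. Waschbüsch, *Tame biserial algebras*, J. Algebra 95 (1985), 480–500.
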